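# Nonlinear front selection in the real Ginzburg-Landau equation on a growing domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines the position, velocity, profile, and phase of fronts in the one-dimensional real Ginzburg-Landau equation for a class of growing domains that includes all power laws and exponentials. Tsubota, Liu, Foster, and Knobloch obtained a "natural asymptotic" front from the linearized equation with a delta function initial condition. First, we prove that the nonlinear equation selects this front from every nonzero, bounded, compactly supported, complex initial condition. The front position is determined to a vanishing fraction of the front width outside a set of times of density zero, and to leading order at all large times. The exceptional times cannot be removed in general. Then, for data that vanish like a power at the edge of their support, we obtain an explicit expansion with no exceptional times. Its logarithmic shift depends on that power and is therefore not universal. We also find the position and phase of pattern-spreading fronts generated by Gaussian wave packets. Lastly, we apply the results to dilution and to temporal parameter ramps.

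## I. Introduction

Many patterns in biology and physics form while their domain expands [1,2]. When the initial disturbance is localized, the new state is established by a propagating front. On a fixed domain, a pulled front travels at the marginal stability velocity. For steep positive data it lags behind uniform motion by $\frac32\ln t$ decay lengths, with a coefficient that does not depend on the data [3–5].

Tsubota, Liu, Foster, and Knobloch [6] found that a time-dependent domain of size $L(t)$ changes this picture in the real Ginzburg-Landau equation (RGLE). From the linearized equation with a delta function initial condition, they derived the natural asymptotic velocity
$$v^{**}=\frac{d}{dt}\,2\sqrt{\mu t\,h(t)},\qquad h(t)=\int_0^t L^{-2}\,ds,$$
and an associated profile, and compared both with simulations. They left open the nonlinear justification and the treatment of general initial conditions.

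The closest rigorous results concern nonnegative solutions of scalar equations. Avery *et al.* [7] proved that the linear prediction gives the leading-order position for the Fisher-Kolmogorov-Petrovsky-Piskunov (F-KPP) equation with a linearly ramped growth rate. After a change of time, this ramp corresponds to $L\sim t^{1/4}$. Their results on the profile, on higher-order corrections, and on complex amplitudes are formal or numerical. Variable-speed branching Brownian motion describes step data with a diffusivity that varies on the scale of the observation time. There, Bovier and Hartung [8] obtained a limiting profile and a shift of $\frac12\ln t$ in a regime that includes decreasing diffusivity. Increasing diffusivity is treated in [9–11]. Without a comparison principle, selection has been proved for open classes of data in equations with constant coefficients [12].

A complex amplitude on a growing domain presents a further difficulty. The front steepens without bound, so it samples a Laplace transform of the solution at ever larger arguments. This transform can have infinitely many zeros, and cancellations in the leading edge can therefore recur at arbitrarily late times.

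The present work shows that these cancellations are rare for every compactly supported initial condition. Away from them, we determine the front to a vanishing fraction of its width. No positivity, smallness, or genericity is assumed.

Section II sets up the problem. Sections III and IV treat homogeneous and pattern-spreading fronts, Section V treats dilution, and Section VI discusses the scope of the results. Two parts of the proof are given in the appendices.

## II. Real Ginzburg-Landau Equation on a Growing Domain

In the Lagrangian coordinate $\xi=x/L(t)$, we consider
$$A_t=m(t)A+D(t)A_{\xi\xi}-|A|^2A,\qquad D\equiv L^{-2},\qquad \xi\in\mathbb R, \tag{1}$$
with complex $A$ and bounded initial condition $A_0$. The undiluted equation of [6] has $m\equiv\mu$. Define
$$h(t)\equiv\int_0^tD\,ds,\qquad M(t)\equiv\int_0^tm\,ds,\qquad \kappa(t)\equiv\frac{tD(t)}{h(t)}. \tag{2}$$
We assume that $L,m\in C^1[0,\infty)$ and that:

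- **(H1)** $L$ is positive and nondecreasing, $\limsup_{t\to\infty}\kappa<1$, and $\dot\kappa\to0$.
- **(H2)** $\int_0^\infty|\dot m|\,dt<\infty$ and $m(t)\to\mu>0$.

Condition (H1) holds for $L=(1+t)^\gamma$ with any $\gamma>0$, where $\kappa\to\max(1-2\gamma,0)$. It also holds for $L=e^{\sigma t}$ with $\sigma>0$, where $\kappa\to0$. Below, $K$ and $c$ denote positive constants that may change from line to line.

For large $t$, the *natural position*, *steepness*, and *velocity* are
$$X\equiv2\sqrt{Mh},\qquad \lambda\equiv\sqrt{M/h},\qquad v^{**}\equiv\dot X. \tag{3}$$
Since $2t\dot\lambda/\lambda=tm/M-\kappa$, for large $t$ we have
$$\begin{gathered}c\le t\dot\lambda/\lambda\le1,\qquad \lambda^2\le Kt,\qquad \ln t+|\ln h|=o(\lambda),\\ \lambda^2D=\mu\kappa+o(1),\qquad \lambda v^{**}=\mu(1+\kappa)+o(1).\end{gathered} \tag{4}$$

With length measured in units of $1/\lambda$, the *natural profile* of [6] is $\sqrt\mu\,\Psi_\kappa$, where
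$$\kappa\Psi''+(1+\kappa)\Psi'+\Psi-\Psi^3=0,\qquad \Psi(-\infty)=1,\qquad \lim_{z\to\infty}e^z\Psi=1. \tag{5}$$
For $0<\kappa<1$ this is an F-KPP wave with supercritical speed. It exists, is strictly decreasing, and is unique among monotone waves [13]. For $\kappa=0$, $\Psi_0=(1+e^{2z})^{-1/2}$.

Fix $\kappa_0\in(\limsup\kappa,1)$ and $\eta\in(0,1)$ with $(1+\eta)\kappa_0<1$, and set $q\equiv\Psi'+\Psi$. Appendix A shows that $\Psi_\kappa$ is continuous in $\kappa\in[0,\kappa_0]$ and that, uniformly in this range,
$$|\Psi-e^{-z}|+|q|+|q'|\le Ke^{-(1+\eta)z},\qquad z\in\mathbb R. \tag{6}$$

Complex solutions cannot be ordered, but their differences can be estimated. Let $G_\tau(\xi)=(4\pi\tau)^{-1/2}e^{-\xi^2/4\tau}$, and let $S(t,s)f=e^{M(t)-M(s)}G_{h(t)-h(s)}*f$ be the linear propagator. The map $A\mapsto|A|^2A$ is the gradient of a convex function, so
$$\operatorname{Re}\big[(\bar A-\bar P)(|A|^2A-|P|^2P)\big]\ge0.$$
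Suppose that a bounded function $P$ satisfies (1) classically up to a bounded residual $\rho$. Kato's inequality [14] and the maximum principle give
$$|A-P|(t)\le S(t,t_0)|A-P|(t_0)+\int_{t_0}^tS(t,s)|\rho(s)|\,ds. \tag{7}$$
Likewise, $|A|$ is a subsolution of the real version of (1), so $A$ is global and bounded. If $A_0=0$ on $\xi>0$, then (7) with $P=0$ yields
$$|A|\le K\ \text{ on }\mathbb R,\qquad |A(\xi,t)|\le Ke^{M(t)-\xi^2/4h(t)}\ \text{ for }\xi\ge0. \tag{8}$$

## III. Homogeneous Fronts

### A. Front Selection

Let $A_0$ be compactly supported, and let $R$ be the right endpoint of its essential support. For a tracking height $C\in(0,\sqrt\mu)$, define
$$\xi_C(t)\equiv\sup\{\xi:|A(\xi,t)|\ge C\},$$
and define $z_C(\kappa)$ by $\sqrt\mu\,\Psi_\kappa(z_C)=C$.

The initial condition enters through the entire *edge function*
$$F(p)\equiv e^{-M(1)-p^2h(1)}\int_{\mathbb R}e^{p(\xi-R)}A(\xi,1)\,d\xi. \tag{9}$$
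For the linearized equation, $F$ would be the Laplace transform of $A_0$ about $R$. Related transforms are used for F-KPP fronts on a fixed domain in [15]. When $F(\lambda(t))\ne0$, set
$$Y(t)\equiv X+R+\frac1\lambda\ln\frac{|F(\lambda)|}{\sqrt{4\pi\mu h}},\qquad \theta(t)\equiv\arg F(\lambda). \tag{10}$$
A set $\mathcal T\subset(0,\infty)$ has *density one* if $|\mathcal T\cap[0,t]|/t\to1$.

**Theorem 1.** *Assume (H1) and (H2). Let $A_0\in L^\infty(\mathbb R;\mathbb C)$ be nonzero and compactly supported. There is a set $\mathcal T$ of density one such that the following hold for every $C\in(0,\sqrt\mu)$.*

*(a) For every $N$, as $t\to\infty$ in $\mathcal T$,*
$$\sup_{z\ge-N}\Big|A\big(Y+z/\lambda,t\big)-\sqrt\mu\,e^{i\theta}\Psi_{\kappa(t)}(z)\Big|\to0. \tag{11}$$

*(b) As $t\to\infty$ in $\mathcal T$,*
$$\xi_C(t)=Y+\frac{z_C(\kappa)+o(1)}{\lambda}=2\sqrt{M(t)h(t)}+R+o(1), \tag{12}$$
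*and $\xi_C(t+s)-\xi_C(t)=s\,v^{**}(t)(1+o(1))$ for each fixed $s\ne0$.*

*(c) As $t\to\infty$ without restriction, $\xi_C/X\to1$ and*
$$\frac1X\int_{-X}^{X}\Big[(\mu-|A|^2)^2+D|A_\xi|^2\Big]d\xi\to0. \tag{13}$$

In the proof we translate so that $R=0$. The main step is a lower bound on $F$. Let $\Sigma\equiv\{a+ib:a\ge1,\ |b|\le\frac45a\}$. We call an unbounded set $\mathcal G\subset[1,\infty)$ *regular* if there is $\epsilon=\epsilon(\lambda)\to0$ such that, for all large $\lambda\in\mathcal G$,
$$\big|\ln|F(\lambda)|\big|\le\epsilon\lambda,\qquad |F(p)|\le|F(\lambda)|\,e^{\epsilon(1+|p-\lambda|^2)}\quad\text{for all }p\in\Sigma. \tag{14}$$

**Proposition 1.** *The function $F$ is bounded on $\Sigma$, and $|F(a+ib)|\le Ke^{b^2h(1)}$ for $a\ge1$. There is a regular set of density one.*

The proof is in Appendix B. Along a regular set, the functions $\zeta\mapsto F(\lambda+\zeta)/F(\lambda)$ form a normal family. Every limit is entire, bounded by $1$, and equal to $1$ at the origin. Hence
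$$F(\lambda+\zeta)/F(\lambda)\to1\quad\text{locally uniformly in }\zeta\in\mathbb C. \tag{15}$$

It follows that the points within distance $1$ of a regular set again form a regular set. We may therefore take the set $\mathcal G$ in Proposition 1 to be a union of intervals $[j,j+1]$ with integer $j$. We define $\mathcal T\equiv\{t:\lambda(t)\in\mathcal G\}$. This set has density one by the first bound in (4).

### B. Linear Analysis

We first show that the part of the tail that becomes the front at time $t$ evolves linearly from time $1$ until shortly before $t$. Fix a large $t$ with $\lambda=\lambda(t)$ in a regular set. For $s\le t$, write
$$A(\xi,s)=e^{-\lambda\xi+M(s)+\lambda^2h(s)}\,w(y,s),\qquad y=\xi-2\lambda h(s).$$
Then
$$w_s=Dw_{yy}-|A|^2w. \tag{16}$$

Fix $\delta\in(0,\frac12)$, and let $t_0=(1-\delta)t$ and $h_0=h(t_0)$. By (4), there is $r=r(\delta)\in(1,3]$ such that $M(s)\le\lambda^2h(s)/r^2$ for $1\le s\le t_0$ once $t$ is large.

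For $\xi\ge0$, (8) gives $|A|^3\le Ke^{r(M-\xi^2/4h)}$. Maximizing over $\xi$, we obtain
$$|A|^2|w|\le Ke^{(r-1)M(s)-(1-1/r)\lambda^2h(s)}\le Ke^{-(1-1/r)^2\lambda^2h(s)}. \tag{17}$$
The last bound also holds for $\xi<0$, where $|A|^2|w|\le Ke^{-\lambda^2h(s)}$. Duhamel's formula therefore gives, uniformly in $y$,
$$w(\cdot,t_0)=G_{h_0-h(1)}*w(\cdot,1)+O(te^{-c\lambda^2}),$$
with $c$ depending on $\delta$. By (9), $\int e^{iby}w(y,1)\,dy=e^{-b^2h(1)}F(\lambda+ib)$. Thus
$$w(y,t_0)=\frac1{2\pi}\int_{\mathbb R}e^{-iby-b^2h_0}F(\lambda+ib)\,db+O(te^{-c\lambda^2}). \tag{18}$$

Since $h_0\ge h(2)>h(1)$, the range $|b|>\lambda/2$ contributes $O(e^{-c\lambda^2})$ by Proposition 1. Both errors are $o(|F(\lambda)|/\sqrt{h_0})$ by (4) and (14). On $|b|\le\lambda/2$ we rescale $b$ by $\sqrt{h_0}$ and apply dominated convergence, using (14) and (15). The result is
$$w(y,t_0)=\frac{F(\lambda)}{\sqrt{4\pi h_0}}\Big[e^{-y^2/4h_0}+o(1)\Big]$$
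uniformly in $y$.

Concavity of $h$ gives $h_0\ge(1-\delta)h(t)$. With $\alpha\equiv F(\lambda)/\sqrt{4\pi h(t)}$, we conclude that
$$\Big|\frac{w(y,t_0)}{\alpha}-1\Big|\le K\Big(\delta+\frac{|y|}{\sqrt{h(t)}}\Big)+o(1),\qquad \ln|\alpha|=o(\lambda), \tag{19}$$
where $K$ is independent of $\delta$.

### C. Nonlinear Analysis

Since (19) holds for each fixed $\delta$, it also holds for some $\delta=\delta(t)\to0$ with $\delta t\to\infty$. We use this choice. It gives $h(t)-h_0=o(h(t))$ and
$$k(s)\equiv\lambda^2D(s)=\mu\kappa(s)+o(1)\quad\text{uniformly on }[t_0,t].$$

We compare $A$ with
$$P(\xi,s)=\sqrt\mu\,e^{i\theta}\Psi_{\kappa(t)}(z),\qquad z=\lambda\xi-M(s)-\lambda^2h(s)-\ln\frac{|\alpha|}{\sqrt\mu},$$
where $\theta=\arg\alpha$. At $s=t$ we have $z=\lambda(\xi-Y)$. By (5), the residual of $P$ in (1) is
$$\rho=\sqrt\mu\,e^{i\theta}\big[(\mu-m(s))\,q+(\mu\kappa(t)-k(s))\,q'\big].$$
Because $\dot\kappa\to0$, (6) gives
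$$|\rho|\le o(1)\,(1+t-s)\,e^{-(1+\eta)z}. \tag{20}$$
Also, $A=\sqrt\mu\,e^{i\theta}e^{-z}w/\alpha$, so at $s=t_0$,
$$|A-P|\le\sqrt\mu\,e^{-z}\,|w/\alpha-1|+Ke^{-(1+\eta)z}. \tag{21}$$

The steeper exponential is damped in the frame of the front, as in the usual construction of supercritical waves [16]. Explicitly,
$$S(t,s)e^{-(1+\eta)z(\cdot,s)}=\exp\Big(-\eta\int_s^t[m-(1+\eta)k]\,ds'\Big)e^{-(1+\eta)z(\cdot,t)}\le e^{-c(t-s)}e^{-(1+\eta)z(\cdot,t)}.$$
Moreover, $S(t,t_0)$ maps $e^{-z}f(y)$ to $e^{-z}(G_{h(t)-h_0}*f)(y)$, and $G_\tau*|y|\le|y|+\sqrt{2\tau}$. Inserting (19)–(21) into (7), we obtain at time $t$
$$|A-P|\le Ke^{-z}\Big(\frac{|y|}{\sqrt{h(t)}}+o(1)\Big)+o(1)\,e^{-(1+\eta)z}. \tag{22}$$
Here $y=\lambda^{-1}[z+\ln(|\alpha|/\sqrt\mu)]=z/\lambda+o(1)$. The right side of (22) therefore tends to zero uniformly on $z\ge-N$, which proves (11).

The first equality in (12) follows because $\Psi_\kappa$ is strictly decreasing and continuous in $\kappa\in[0,\kappa_0]$. The second follows from $\ln|\alpha|=o(\lambda)$.

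For the velocity, fix $s$ and let $t\in\mathcal T$. Then $\lambda(t+s)-\lambda(t)=O(\lambda/t)\to0$, so $\lambda(t+s)$ lies in a regular set and (12) also holds at $t+s$. Between these two times, $\ln|F(\lambda)|$ changes by $o(1)$ by (15), as do $\ln h$ and $z_C(\kappa)$. The factor $1/\lambda$ changes by $O(1/(\lambda t))$. Hence
$$\xi_C(t+s)-\xi_C(t)=X(t+s)-X(t)+o(1/\lambda).$$
Together with (4), this completes the proof of (b).

### D. State Behind the Front

To prove (c), we show that the front leaves little energy behind it, even when the exceptional times are included.

We first bound derivatives. Since $D$ is nonincreasing, $\|\partial_\xi G_{h(t)-h(s)}\|_1\le[D(t)(t-s)]^{-1/2}$. Duhamel's formula on $[t-1,t]$, applied to $A$ and then to $A_\xi$, gives
$$\sqrt D\,|A_\xi|+D|A_{\xi\xi}|+|A_t|\le K\qquad(t\ge2). \tag{23}$$
The energy density $\mathcal E\equiv D|A_\xi|^2+\frac12(m-|A|^2)^2$ is therefore bounded. It satisfies
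$$\mathcal E_t=\partial_\xi\big(2D\operatorname{Re}\bar A_\xi A_t\big)-2|A_t|^2+\dot D|A_\xi|^2+\dot m\,(m-|A|^2). \tag{24}$$

Next we construct a curve that follows the front. Let $U$ interpolate $\ln|F|$ linearly between the large integer points of $\mathcal G$. Consecutive nodes are at least $1$ apart and their ratio tends to $1$. Thus $U=o(\lambda)$ and $U'=o(\lambda)$, while $U-\ln|F|\to0$ on $\mathcal G$ by (15). For fixed $N$, set
$$Y_+\equiv X+\lambda^{-1}\big[U(\lambda)-\tfrac12\ln(4\pi\mu h)-N\big].$$
By (4), $Y_+=X+o(1)$ and $\dot Y_+=v^{**}+o(1/\lambda)$ almost everywhere. The same construction for the left front gives $Y_-=-X+O(1)$.

Let $E\equiv\int_{Y_-}^{Y_+}\mathcal E\,d\xi$. Using (23), (24), and $\sqrt D\le K/\lambda$, we find for large $t$ that
$$\dot E\le\frac K\lambda\sum_\pm\big(\mathcal E+\sqrt D\,|A_\xi|\big)(Y_\pm,t)+K|\dot m|X, \tag{25}$$
with $K$ independent of $N$.

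Let $\omega_N\equiv\sqrt\mu\,\sup_{\kappa\le\kappa_0}[1-\Psi_\kappa(-N)]$, which tends to zero as $N\to\infty$. For $t\in\mathcal T$, (11) gives
$$|A-\sqrt\mu\,e^{i\theta}|\le\omega_N+o(1)\quad\text{on }[Y_+-\sqrt D,\,Y_+].$$
Taylor's formula and (23) then give $\sqrt D\,|A_\xi|\le K\sqrt{\omega_N}+o(1)$ at $Y_+$. The same argument applies at $Y_-$. The sum in (25) is thus at most $K\sqrt{\omega_N}+o(1)$ on a set of density one, and it is bounded at all other times.

By (4), $\int^t ds/\lambda$ is comparable to $X(t)$, and $\lambda$ changes by a bounded factor on dyadic intervals. The exceptional times therefore contribute $o(X)$ to $E$. So does the last term in (25), because $\dot m$ is integrable. Hence $\limsup E/X\le K\sqrt{\omega_N}$. Since $Y_\pm=\pm X+O(1)$ and $N$ is arbitrary, (13) follows.

Equation (13) implies $\liminf\xi_C/X\ge1$. Conversely, (8) gives $|A|\le Ke^{-\lambda(\xi-X)}$ for $\xi\ge0$, so $\xi_C\le X+K/\lambda$. This completes the proof of Theorem 1.

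### E. Logarithmic Shift and Exceptional Times

For data with a power-law edge, every term in the front position is explicit.

**Theorem 2.** *Assume the hypotheses of Theorem 1.*

*(a) Suppose $A_0(R-y)=y^\nu(a_0+o(1))$ as $y\downarrow0$, with $\nu\ge0$ and $a_0\in\mathbb C\setminus\{0\}$. Then Theorem 1 holds with no exceptional times, $\theta\to\arg a_0$, and*
$$\xi_C=2\sqrt{Mh}+R-\frac1\lambda\Big[\tfrac12\ln t+\nu\ln\lambda-\ln\frac{|a_0|\,\Gamma(\nu+1)}{\mu\sqrt{4\pi}}-z_C(\kappa)+o(1)\Big]. \tag{26}$$

*(b) There is a real, bounded, compactly supported $A_0\neq0$ for which no choice of $Y(t)$ and $\theta(t)$ makes (11) hold for every $N$ along all times.*

*Proof.* Take $R=0$, and suppose $|A_0(-y)|\le Ky^\nu$ for $y>0$. For $t\le1$, (7) gives $|A|\le Kh^{\nu/2}e^{-\xi^2/4h}$ on $\xi\ge0$ and $|A|\le K(|\xi|+\sqrt h)^\nu$ on $\xi<0$. Hence
$$\int e^{a\xi}|A|^3d\xi\le K\big(a^{-1}+\sqrt h\big)^{3\nu+1}e^{a^2h/3}.$$
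Write $\hat A_0(p)=\int e^{p\xi}A_0\,d\xi$. For $p=a+ib\in\Sigma$, the identity (B1) of Appendix B gives
$$|F(p)-\hat A_0(p)|\le K\int_0^\infty\big(a^{-1}+\sqrt\tau\big)^{3\nu+1}e^{-ca^2\tau}d\tau\le Ka^{-3\nu-3}. \tag{27}$$

In case (a), Watson's lemma and (27) yield
$$F(p)=a_0\Gamma(\nu+1)\,p^{-\nu-1}(1+o(1))\quad\text{in }\Sigma.$$
The ratio $|F(p)/F(\lambda)|$ is thus $1+o(1)$ for $|p-\lambda|\le\sqrt\lambda$, and at most $K\lambda^{\nu+1}$ elsewhere in $\Sigma$. So $[1,\infty)$ is regular. Substituting into (10) and (12), and using $\lambda\sqrt h=\sqrt M\sim\sqrt{\mu t}$, gives (26).

For (b), let $A_0=(-1)^j$ on $\big(-1/j!,\,-1/(j+1)!\big)$ for $j\ge1$, and let $A_0=0$ elsewhere. For $\lambda\in[\sqrt j\,j!,\,2\sqrt j\,j!]$, (27) with $\nu=0$ gives
$$\lambda F(\lambda)=\int_0^\infty e^{-u}A_0(-u/\lambda)\,du+o(1)=(-1)^j+o(1).$$
These intervals meet $\mathcal G$ for large $j$. By Theorem 1, $A(\xi_C(t),t)$ therefore takes both signs at arbitrarily late times.

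Suppose (11) held along all times for some $Y$ and $\theta$. At each large time there would be a compact interval on which $A\ne0$, with $|A|>C$ at its left end and $\sup|A|<C$ to its right. These properties persist at nearby times. The sign of $A(\xi_C(t),t)$ would then be locally constant, and hence eventually constant, a contradiction. ∎

For $L=(1+t)^\gamma$, the shift in (26), measured in decay lengths $1/\lambda$, is
$$\Big[\tfrac12+\nu\min\big(\gamma,\tfrac12\big)+o(1)\Big]\ln t. \tag{28}$$
For exponential growth the coefficient is $(1+\nu)/2$. At $\nu=0$ it agrees with the value for step data in [8]. A smoother edge increases the coefficient, whereas the fixed-domain value $\frac32$ is the same for all nonnegative compactly supported data.

### F. Shrinking Domain

The restriction to growth is necessary, as expected from [9–11]. Let $m\equiv\mu$, let $L$ be nonincreasing, and set $g=\int_0^tL^{-1}ds$. On the region $\xi\ge R+2\sqrt\mu\,g$, the function
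$$K\exp\big[-\sqrt\mu\,L\,(\xi-R-2\sqrt\mu\,g)\big]$$
is a supersolution of the linearized equation. It dominates $|A|$ initially and on the boundary, so $\xi_C\le R+2\sqrt\mu\,g+K/L$.

For $L=e^{-\sigma t}$ this gives $\xi_C\le KX/\sqrt t$. The departure from the natural velocity observed on a shrinking domain in [6] is therefore a failure at leading order.

## IV. Pattern-spreading Fronts

The pattern-spreading fronts simulated in [6] start from a modulated Gaussian. We therefore consider
$$A_0=a_0\exp\big(-\xi^2/4h_*+iQ\xi\big),\qquad a_0\ne0,\quad h_*>0,\quad Q\in\mathbb R.$$
In this section, $h$ denotes $h_*+\int_0^tD\,ds$, and $\kappa$, $\lambda$, and $X$ are defined using this $h$. The conditions on $\kappa$ in (H1) and the estimates (4) remain valid.

**Theorem 3.** *Under (H1) and (H2), equation (11) and the first equality in (12) hold along all times, with*
$$Y=X+\frac1\lambda\Big[\ln\Big(|a_0|\sqrt{\frac{h_*}{\mu h}}\Big)-Q^2h_*\Big(1-\frac{h_*}{h}\Big)\Big],\qquad \theta=\arg a_0+2Qh_*\lambda. \tag{29}$$

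*Proof.* The bound (8) holds with the new $h$. Since $h\ge h_*$, (17) now holds on all of $[0,t_0]$. Thus $w(\cdot,t_0)$ differs by $O(te^{-c\lambda^2})$ from the solution of the linear part of (16), which is
$$w_{\rm lin}(y,s)=a_0\sqrt{\frac{h_*}{h(s)}}\exp\Big[-\frac{y^2}{4h(s)}+\frac{iQh_*y}{h(s)}+2iQh_*\lambda-Q^2h_*\Big(1-\frac{h_*}{h(s)}\Big)\Big].$$
This gives (19) with $\alpha=w_{\rm lin}(0,t)$. The derivation of (22) uses the initial condition only through (19), so it applies unchanged. ∎

For $Q\ne0$, the phase at the front winds indefinitely. Suppose that $h_\infty\equiv\int_0^\infty D\,ds$ is finite, as it is for exponential growth. The phase then advances asymptotically by $Qh_*/(h_*+h_\infty)$ per unit distance traveled. The front position also exceeds the delta function prediction by the factor $\sqrt{1+h_*/h_\infty}$, so the initial width matters at leading order.

## V. Dilution

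Dilution replaces a constant growth rate $\mu_0>0$ by $m=\mu_0-\dot L/L$ [6], so that $M=\mu_0t-\ln L$ when $L(0)=1$.

For $L=(1+t)^\gamma$, (H2) holds with $\mu=\mu_0$, and
$$X=2\sqrt{\mu_0th}-\frac{\gamma\ln t+o(1)}{\lambda}.$$
Relative to the undiluted natural position, dilution therefore adds $\gamma$ to the coefficient in (28).

For $L=e^{\sigma t}$ with $\sigma<\mu_0$, Theorems 1–3 hold with $\mu=\mu_0-\sigma$. If $\sigma\ge\mu_0$, comparison with $\dot u=-u^3$ gives $|A|\le(2t)^{-1/2}$, and no front persists.

The same formulation covers a ramp on a fixed domain,
$$B_t=B_{xx}+r(t)B-|B|^2B,\qquad r=r_0+\varepsilon t,\qquad r_0,\varepsilon>0.$$
Setting $B=\sqrt r\,A$ and using $\int_0^tr\,ds$ as time gives (1) with $L^2=r$, $m=1-\varepsilon/(2r^2)$, and $\kappa\to\frac12$. Theorem 1 thus proves the front position and steepness predicted in [7] for the Ginzburg-Landau equation, in the case of real coefficients and an initially positive ramp.

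## VI. Discussion

We proved that the natural asymptotic front of [6] is selected by the nonlinear RGLE from every nonzero, bounded, compactly supported complex initial condition, for all growth laws satisfying (H1). The front keeps a record of the edge of the initial support. Its location appears as the constant $R$ in (12), and its smoothness sets the logarithmic shift in (26). An edge with infinitely many sign changes can disrupt the profile at arbitrarily late times, but only for a vanishing fraction of the time.

Several cases lie outside the argument. For logarithmic growth, $\kappa\to1$ and the damping used in Section III C degenerates. With a complex diffusion coefficient, the estimate (7) is unavailable. We have also not treated Eckhaus fronts, which invade a nonzero state.

## Appendix A: Natural Profile

Equation (5) reads $\kappa q'+q=\Psi^3$. Since $q$ is bounded,
$$q(z)=\int_0^\infty e^{-u}\,\Psi^3(z-\kappa u)\,du>0. \tag{A1}$$
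Thus $e^z\Psi$ increases to $1$. It follows that $\Psi\le\min(1,e^{-z})$ and $|\Psi'|\le\Psi$.

Using $\Psi^3\le e^{-(1+\eta)z}$ in (A1), we obtain
$$q\le\frac{e^{-(1+\eta)z}}{1-(1+\eta)\kappa_0},\qquad |q'|\le3q,\qquad 0\le1-e^z\Psi=\int_z^\infty e^uq(u)\,du\le Ke^{-\eta z}.$$
This proves (6) and bounds $\Psi$ in $C^2$ uniformly in $\kappa$.

If $\kappa_n\to\kappa$, any local $C^1$ limit of $\Psi_{\kappa_n}$ is bounded and nonincreasing, satisfies (A1), and has tail $e^{-z}$. Its limit at $-\infty$ is therefore $1$, and it equals $\Psi_\kappa$ by uniqueness. Hence $\Psi_\kappa$ and $z_C(\kappa)$ are continuous in $\kappa$. By Dini's theorem, $\Psi_\kappa(-N)\to1$ uniformly on $[0,\kappa_0]$.

## Appendix B: Edge Function

We prove Proposition 1 with $R=0$. Only times $t\le1$ are involved.

### 1. Upper Bound

Let $\hat A(p,t)=\int e^{p\xi}A\,d\xi$ and $F_t(p)=e^{-M(t)-p^2h(t)}\hat A(p,t)$, so that $F_0=\hat A_0$ and $F_1=F$. Equation (1) gives
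$$\partial_tF_t(p)=-e^{-M-p^2h}\int e^{p\xi}|A|^2A\,d\xi. \tag{B1}$$
For $a\ge1$, (8) shows that the $L^1$ and $L^2$ norms of $e^{a\xi}|A|^3$ are at most $Ke^{a^2h/3}$. Therefore
$$|\partial_tF_t(a+ib)|\le Ke^{(b^2-\frac23a^2)h(t)}. \tag{B2}$$
Since $|F_0|\le K$ and $(4/5)^2<2/3$, both upper bounds in Proposition 1 follow.

### 2. Lower Bound at Short Times

Fix $s>0$. For large $\Lambda$, define $t_*$ by $h(t_*)=\tau_*\equiv s/\Lambda$. We claim that
$$\liminf_{\Lambda\to\infty}\Lambda^{-1}\ln\|e^{\Lambda\xi}A(\cdot,t_*)\|_2\ge\tfrac23s. \tag{B3}$$
We use the logarithmic convexity method of Agmon and Nirenberg [17] with a time-dependent weight, in the spirit of [18].

In the time $\tau=h(t)$, the solution $u(\xi,\tau)=A(\xi,t)$ satisfies $u_\tau=u_{\xi\xi}+Vu$, where $V=L^2(m-|A|^2)$ is bounded. Set $\beta=\Lambda/\tau_*$ and
$$f(y,\tau)=e^{\beta\tau\xi-\frac23\beta^2\tau^3}u(\xi,\tau),\qquad \xi=y+\beta\tau^2.$$
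This is the heat equation version of the Avron-Herbst transformation [19]. It gives
$$f_\tau=Hf+Vf,\qquad H=\partial_y^2+\beta y,$$
where $H$ is symmetric and independent of $\tau$. The function $f$ is continuous in $L^2$ at $\tau=0$. For $\tau>0$, it and its spatial derivatives have Gaussian decay.

While $f\neq0$, let $J=\langle Hf,f\rangle/\|f\|_2^2$. Then $|(\ln\|f\|_2)'-J|\le\|V\|_\infty$, and
$$J'=\frac{2\|(H-J)f\|_2^2+2\operatorname{Re}\langle(H-J)f,Vf\rangle}{\|f\|_2^2}\ge-\tfrac12\|V\|_\infty^2.$$
Thus $\ln\|f\|_2$ differs from a convex function by an amount bounded independently of $\Lambda$. In particular, $\|f\|_2$ cannot reach zero. Since $f(\cdot,0)=A_0$, for $\vartheta\in(0,1)$ we have
$$\ln\|f(\vartheta\tau_*)\|_2\le\vartheta\ln\|f(\tau_*)\|_2+K. \tag{B4}$$

For each $\epsilon>0$, the definition of $R$ gives $\|u(\tau)\|_{L^2(-\epsilon,0)}\ge c_\epsilon>0$ at all sufficiently small $\tau$. Consequently,
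$$\ln\|f(\vartheta\tau_*)\|_2\ge-\vartheta\epsilon\Lambda-\tfrac23\vartheta^3s\Lambda-K_\epsilon.$$
Combining this with (B4) and $\|f(\tau_*)\|_2=e^{-2s\Lambda/3}\|e^{\Lambda\xi}A(\cdot,t_*)\|_2$ shows that the left side of (B3) is at least $\frac23s-\epsilon-\frac23\vartheta^2s$. Letting $\epsilon,\vartheta\to0$ proves (B3).

### 3. Lower Bound at Time One

Let $p=\Lambda+ib$. Duhamel's formula reads
$$\hat A(p,t_*)=e^{M(t_*)+p^2\tau_*}\hat A_0(p)-\int_0^{t_*}e^{M(t_*)-M(t)+p^2(\tau_*-h(t))}\,\widehat{|A|^2A}(p,t)\,dt.$$
On $|b|\ge\frac34\Lambda$ we have $\operatorname{Re}p^2\le\frac7{16}\Lambda^2$. Plancherel's theorem and the bound preceding (B2) show that the $L^2(db)$ norm of $\hat A(p,t_*)$ over this range is at most $Ke^{7s\Lambda/16}$.

By (B3), the norm over the whole line exceeds $e^{3s\Lambda/5}$ for large $\Lambda$. Hence $|\hat A(p,t_*)|\ge e^{s\Lambda/2}$ at some point with $|b|\le\frac34\Lambda$.

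At this point $b^2<\frac23\Lambda^2$, so the definition of $F_t$ and (B2) give
$$|F_{t_*}(p)|\ge c\,e^{b^2\tau_*-s\Lambda/2},\qquad |F(p)-F_{t_*}(p)|\le Ke^{b^2\tau_*-2s\Lambda/3}.$$
The second quantity is negligible compared with the first, and $|F(p)|\ge ce^{-s\Lambda/2}$. Since $s>0$ is arbitrary and $F$ is bounded on $\Sigma$,
$$\max_{|b|\le3\Lambda/4}\ln|F(\Lambda+ib)|=o(\Lambda). \tag{B5}$$

### 4. Lower Bound on the Real Axis

We use the compactness theorem for subharmonic functions [20, Theorem 4.1.9]. On a connected open set, a sequence $u_j\le0$ either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$. Along that subsequence, $\limsup\,\sup_Bu_j\le\sup_Bu$ for every compact set $B$.

Apply this to
$$u_\Lambda(z)=\Lambda^{-1}\ln\frac{|F(\Lambda z)|}{\sup_\Sigma|F|}\quad\text{on}\quad\Big\{\operatorname{Re}z>\tfrac14,\ |\operatorname{Im}z|<\tfrac45\operatorname{Re}z\Big\}.$$
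Equation (B5) excludes the first alternative and shows that every limit attains its maximum $0$ at an interior point. By the maximum principle, $u_\Lambda\to0$ in $L^1_{\rm loc}$. Taking Laplacians, we see that the zeros $p_1,\dots,p_n$ of $F$ in $|p-\Lambda|\le\Lambda/2$, counted with multiplicity, number $n=o(\Lambda)$.

On this disk, write $F=\Pi e^\chi$ with $\Pi(p)=\prod_j[(p-p_j)/\Lambda]$. The $L^1$ norm of $\Lambda^{-1}\ln|\Pi(\Lambda z)|$ on $|z-1|\le\frac12$ is $O(n/\Lambda)$. The harmonic functions $\Lambda^{-1}\operatorname{Re}\chi(\Lambda z)$ therefore tend to zero in $L^1$. Interior estimates give
$$\operatorname{Re}\chi=o(\Lambda),\qquad\chi'=o(1)\qquad\text{on }|p-\Lambda|\le\Lambda/4. \tag{B6}$$

Fix $\epsilon>0$. For all $\lambda\in I\equiv[\Lambda,\frac98\Lambda]$ outside a set of measure $O_\epsilon(n)=o(\Lambda)$, we have
$$\big|\ln|\Pi(\lambda)|\big|\le\epsilon\Lambda,\qquad \sum_j|\lambda-p_j|^{-2}\le\epsilon,\qquad \Big|\sum_j\frac1{\lambda-p_j}\Big|\le\epsilon. \tag{B7}$$
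These three bounds are obtained as follows:

- The first follows from Chebyshev's inequality and $\int_I\big|\ln|\Pi|\big|\,d\lambda\le Kn\Lambda$.
- For the second, remove the points within distance $1$ of a zero, a set of measure at most $2n$. The sum has integral at most $4n$ over what remains.
- In the third, the imaginary part has $L^1$ norm at most $\pi n$. The real part is a constant times the Hilbert transform of a positive measure of mass $n$, made of Poisson kernels and point masses. By the weak-type inequality [21], its modulus exceeds $\epsilon/2$ on a set of measure at most $Kn/\epsilon$.

For such $\lambda$ and large $\Lambda$, (B6) and (B7) give $\big|\ln|F(\lambda)|\big|\le2\epsilon\Lambda$. For $|\zeta|\le\Lambda/8$, the inequality $\ln|1+x|\le\operatorname{Re}x+\frac12|x|^2$ gives
$$\ln\Big|\frac{F(\lambda+\zeta)}{F(\lambda)}\Big|\le(\epsilon+o(1))|\zeta|+\tfrac12\epsilon|\zeta|^2\le2\epsilon(1+|\zeta|^2).$$
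For $|\zeta|>\Lambda/8$ with $\lambda+\zeta\in\Sigma$, the left side is at most $K+2\epsilon\Lambda$, so the last bound still holds.

For each fixed $\epsilon$, the set on which (14) fails with $2\epsilon$ therefore has density zero. Letting $\epsilon$ decrease to zero sufficiently slowly with $\lambda$ produces a regular set of density one. ∎
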